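\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
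\DeclareMathOperator{\rank}{rank}

\title[A short proof of the Goodwin--Pengelly theorem]
{\boldmath A short proof of the Goodwin--Pengelly theorem on $\fsl_2$-triples for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a general linear, special linear, symplectic, orthogonal or special orthogonal group over an
algebraically closed field of odd characteristic. Goodwin and Pengelly found the largest closed $G$-stable
subvariety of the nilpotent cone on which the theorems of Jacobson--Morozov and Kostant hold.
We give a short proof of their theorem by linear algebra. It uses only one outside result, the
classification of nilpotent orbits by Jordan type.
\end{abstract}

\maketitle

\section{Introduction}

Over $\mathbb C$, the nilpotent orbits of a reductive group correspond bijectively to the conjugacy classes
of $\fsl_2$-triples in its Lie algebra. Existence of a triple through a given nilpotent element is the
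Jacobson--Morozov theorem, and uniqueness is due to Kostant, \cite[Theorem~3.6]{Kostant}.
In characteristic $p>2$, Stewart--Thomas showed in \cite[Theorem~1.1]{ST} that the bijection survives exactly
when $p$ exceeds the Coxeter number. For the classical groups, Goodwin--Pengelly determined in
\cite[Theorem~1.1]{GP} how much of it remains for smaller $p$. The purpose of this paper is to give a
simpler proof of their theorem.

To state it, fix an algebraically closed field $\kk$ of characteristic $p>2$. For a classical group
$G\le\GL_n(\kk)$, write $\cN$ for the variety of nilpotent matrices in $\g=\Lie G$. Following \cite{GP}, a closed
$G$-stable subvariety $\cX\subseteq\cN$ is said to have the \emph{$\fsl_2$-property} if $(e,h,f)\mapsto e$
induces a bijection
\begin{equation}\label{e:map}
\{G\text{-orbits of $\fsl_2$-triples $(e,h,f)$ in $\g$ with } e,f\in\cX\}
\longrightarrow\{G\text{-orbits in }\cX\}.
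\end{equation}
Two closed $G$-stable subvarieties appear in the answer, namely
\[
\cN^{p-1}:=\{x\in\g\mid x^{p-1}=0\}
\quad\text{and}\quad
{}^1\cN^p:=\{x\in\g\mid x^p=0,\ \rank x^{p-1}\le1\}.
\]
The second consists of the nilpotent elements whose Jordan block sizes $\lambda_1\ge\lambda_2\ge\cdots$ satisfy
$\lambda_1\le p$ and $\lambda_2<p$.

\begin{Theorem}[Goodwin--Pengelly]\label{T:main}
Suppose that $G$ and $\cV$ are as in one of the cases below.
\begin{enumerate}
\item $G=\GL_n(\kk)$ and $\cV=\cN^{p-1}$.
\item $G=\SL_n(\kk)$ and $\cV=\cN^{p-1}$.
\item $G=\Symp_n(\kk)$, with $n$ even, and $\cV=\cN^{p-1}$.
\item $G=\Orth_n(\kk)$ and $\cV={}^1\cN^p$.
\item $G=\SO_n(\kk)$ and $\cV={}^1\cN^p$.
\end{enumerate}
Then $\cV$ has the $\fsl_2$-property, and it contains every closed $G$-stable subvariety of $\cN$ with the
$\fsl_2$-property. In particular, it is the unique maximal such subvariety.
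\end{Theorem}

The only earlier proof known to us is the one in \cite{GP}. The extension to exceptional groups by
Goodwin--Pengelly--Stewart--Thomas quotes it for the classical types, see \cite[Section~3]{GPST}.
That proof starts from Jacobson's theorem, \cite[Theorem~1]{Jacobson}, that an $\fsl_2(\kk)$-module killed by
$e^{p-1}$ and $f^{p-1}$ is semisimple, which it reproves by finding a basis of
$U(\fsl_2(\kk))/\langle e^{p-1},f^{p-1}\rangle$. The orthogonal groups lie beyond the reach of Jacobson's theorem.
They are treated in \cite[\S4.2]{GP} by a long analysis of the subquotients attached to a maximal isotropic
submodule, using the classification of simple modules and their extensions. A further argument on the
splitting of orbits deals with $\SO_n(\kk)$. Maximality rests on the closure order on nilpotent orbits
and on the standard triples of Premet--Stewart, \cite[\S2.4]{PS}, which come from optimal cocharacters.

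Our proof uses none of these tools. Its main point is that if $d<p$ and $e^{d+1}=f^{d+1}=0\ne f^d$ on a module,
then the single identity $hf^d=-df^d$ splits off a simple direct summand. For $d<p-1$ this identity follows from
one commutator. For $d=p-1$ in the orthogonal case, it follows by taking the adjoint of an operator of rank one.
Thus one short lemma gives both Jacobson's theorem and the orthogonal case. We then conjugate triples by a
\emph{unipotent} element, as in Kostant's theorem, so that $\SL_n(\kk)$ and $\SO_n(\kk)$ need no separate
uniqueness argument.

The paper is arranged as follows. In Section~\ref{S:prelim} we write down an explicit family of triples,
which gives the surjectivity of \eqref{e:map} and the maximality of $\cV$. Injectivity is proved for the linear
groups in Section~\ref{S:linear}. Two observations about adjoints extend it to the other groups in
Section~\ref{S:forms}. Borrowed ideas are credited where they are used.

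\section{Preliminaries}\label{S:prelim}

From now on $G$ and $\cV$ are as in Theorem~\ref{T:main}. We put $V=\kk^n$ and $\s=\fsl_2(\kk)$, and all modules are
finite dimensional. In cases (c)--(e), the group $G$ preserves a non-degenerate bilinear form on $V$ with
$(v,w)=\epsilon(w,v)$, where $\epsilon=-1$ in (c) and $\epsilon=1$ in (d) and (e). We write $x^\dagger$ for the
adjoint of $x\in\End(V)$, so that $\g=\{x\mid x^\dagger=-x\}$ in these cases.

\subsection{\texorpdfstring{$\fsl_2$}{sl2}-triples and a family of modules}\label{ss:modules}

An \emph{$\fsl_2$-triple} is a triple $(e,h,f)$, possibly zero, with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$.
A triple in $\fgl(M)$ is the same thing as an $\s$-module structure on $M$. If $(e,h,f)$ is a triple, then so is
its \emph{opposite} $(f,-h,e)$. For $i\ge1$ the Leibniz rule gives $[h,e^i]=2ie^i$, $[h,f^i]=-2if^i$ and
\begin{equation}\label{e:comm}
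[f,e^i]=-ie^{i-1}(h+i-1),\qquad [e,f^i]=i(h+i-1)f^{i-1}.
\end{equation}

Let $a$ be a positive integer, and let $d\in\kk$ satisfy $a(d-a+1)=0$ in $\kk$. So $d=a-1$ is always allowed, and
every $d$ is allowed when $a=p$. Let $M(a,d)$ be the module with basis $v_0,\dots,v_{a-1}$ and action
\begin{equation}\label{e:model}
ev_i=v_{i+1},\qquad hv_i=(2i-d)v_i,\qquad fv_i=i(d-i+1)v_{i-1},
\end{equation}
where $v_{-1}=v_a=0$. The relation $[e,f]=h$ holds because $i(d-i+1)-(i+1)(d-i)=2i-d$, and because the
condition on $d$ makes $(i+1)(d-i)$ vanish for $i=a-1$. Any $p$ consecutive integers include a multiple of $p$,
so $f^p=0$ on $M(a,d)$.

For an integer $0\le d<p$ put $V(d):=M(d+1,d)$. This module is simple: a non-zero submodule contains
$\ker e=\kk v_d$, and $i(d-i+1)\ne0$ for $1\le i\le d$.

\begin{Lemma}\label{L:generate}
Let $0\le d<p$, and let $u$ be a non-zero vector in an $\s$-module with $fu=0$, $hu=-du$ and $e^{d+1}u=0$.
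Then $u$ generates a copy of $V(d)$, and $f^de^du=(d!)^2u$.
\end{Lemma}

\begin{proof}
We have $he^iu=(2i-d)e^iu$, and $fe^iu=i(d-i+1)e^{i-1}u$ for $i\ge1$ by \eqref{e:comm}. This gives the formula
for $f^de^du$. It also shows that $v_i\mapsto e^iu$ is a non-zero homomorphism from the simple module $V(d)$.
\end{proof}

Applying the lemma to $v_d\in V(d)$ and the opposite triple, we see that passing to the opposite triple does not
change the isomorphism class of $V(d)$.

\subsection{Nilpotent orbits and Jordan blocks}\label{ss:orbits}

The following classical result can be found in \cite[\S\S1.4--1.6]{Jantzen}. It is not used after the
present section.

\begin{Theorem}\label{T:jordan}
In cases \textup{(c)--(e)}, two elements of $\cN$ with the same Jordan type are conjugate by an isometry of $V$.
In the Jordan type of an element of $\cN$, each part $a$ with $(-1)^{a-1}\ne\epsilon$ has even multiplicity.
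\end{Theorem}

Let $e\in\cN$. By a \emph{block} we mean a subspace $W\subseteq V$ with a basis $v_0,\dots,v_{a-1}$ on which $e$ acts
as in \eqref{e:model}. In cases (a) and (b), write $V$ as a direct sum of blocks, and call all of them \emph{free}.
In cases (c)--(e), write $V$ as an orthogonal direct sum of subspaces of two kinds:
\begin{itemize}
\item sums $W\oplus W^*$ of two totally isotropic $e$-stable subspaces in duality, where $W$ is a block,
which we call \emph{free};
\item \emph{self-dual} blocks, on which $(v_i,v_j)=(-1)^i\delta_{i+j,a-1}$, no two of the same dimension.
\end{itemize}
To see that this is possible, pair off equal parts of the Jordan type of $e$ as far as one can. The remaining parts
$a$ are distinct and satisfy $(-1)^{a-1}=\epsilon$. Form the abstract orthogonal sum with a summand of the first kind for
each pair, and one of the second kind for each remaining part. Its form is non-degenerate of sign $\epsilon$, so it is
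isometric to $V$, and it carries a skew-adjoint operator of the same Jordan type as $e$. By Theorem~\ref{T:jordan},
some isometry onto $V$ takes this operator to $e$.

\subsection{Explicit \texorpdfstring{$\fsl_2$}{sl2}-triples}\label{ss:explicit}

Keep $e$ and this decomposition of $V$. Let $\s$ act on each block $W$ as $M(a,d)$, where $a=\dim W$. On a
self-dual block we take $d=a-1$, and on a free block we may choose any allowed value of $d$. On each $W^*$ we use
the dual action. This extends $e$ to a triple $(e,h,f)$ in $\fgl(V)$, which we call a \emph{block triple}.

\begin{Lemma}\label{L:block}
Every block triple $(e,h,f)$ lies in $\g$, and satisfies $f^p=0$ and $f\in\overline{G\cdot e}$.
\end{Lemma}

\begin{proof}
We saw in \S\ref{ss:modules} that $f^p=0$. For $t\in\kk$, define $f_t$ by $f_tv_i=fv_i+tv_{i-1}$ on each block, and
by the dual action on each $W^*$. On a self-dual block, an operator $v_i\mapsto c_iv_{i-1}$ is skew-adjoint if
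$c_i=c_{a-i}$ for $0<i<a$, and for $f_t$ we have $c_i=i(a-i)+t$. Hence $f_t\in\cN$ in all cases. In particular
$f=f_0$ and $h=[e,f]$ lie in $\g$.

For all but finitely many $t$, the restriction of $f_t$ to each block $W$ has a single Jordan block. It is then
conjugate to $e|_W$ by an element of determinant $1$, which may be taken to be an isometry if $W$ is self-dual.
Indeed, for free $W$ we rescale an element of $\GL(W)$. For self-dual $W$ we apply Theorem~\ref{T:jordan} to $W$, and
change the sign if necessary in the orthogonal case, where $\dim W$ is odd. These elements, acting contragrediently on
the spaces $W^*$, combine to an element of $G$. So $f_t\in G\cdot e$ for all but finitely many $t$, and therefore
$f_0\in\overline{G\cdot e}$.
\end{proof}

The two obstructions in the next proof, and the use of the opposite triple, are taken from
\cite[\S\S2.3--2.4]{GP}. Block triples realize both obstructions directly.

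\begin{Proposition}\label{P:max}
Let $\cX\subseteq\cN$ be closed and $G$-stable. Then the map \eqref{e:map} is surjective. If it is injective,
then $\cX\subseteq\cV$.
\end{Proposition}

\begin{proof}
Let $e\in\cX$, and let $(e,h,f)$ be a block triple with $d=a-1$ on every block. Then $f\in\cX$ by
Lemma~\ref{L:block}, which proves surjectivity.

Suppose that \eqref{e:map} is injective. Starting from $f$ in place of $e$, we obtain a block triple $(f,h',e')$
with $e'\in\cX$ and $(e')^p=0$. It must be conjugate to $(f,-h,e)$, so $e^p=0$.

If $e\notin\cV$, then the Jordan type of $e$ therefore has a part $p$. In cases (c)--(e) it has at least two, by
Theorem~\ref{T:jordan} in (c) and by the definition of $\cV$ in (d) and (e). So there is a free block of dimension $p$.
Choosing $d\notin\F_p$ on this block gives a triple $(e,h'',f'')$ with $f''\in\cX$. Now $h''$ has an eigenvalue
outside $\F_p$ and $h$ does not, which contradicts injectivity.
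\end{proof}

To prove Theorem~\ref{T:main}, it remains to show that any two triples $(e,h,f)$ and $(e,h',f')$ in $\g$ with
$e,f,f'\in\cV$ are conjugate under $G$.

\section{The linear groups}\label{S:linear}

In this section we study triples of operators satisfying
\begin{equation}\label{e:star}
e^p=f^p=0,\qquad he^{p-1}=-e^{p-1},\qquad hf^{p-1}=f^{p-1}.
\end{equation}
These relations hold trivially if $e^{p-1}=f^{p-1}=0$. They pass to submodules and to the opposite triple.

\subsection{Splitting off a simple summand}

The next lemma adapts the familiar way of splitting off a largest Jordan block by means of a linear functional.

\begin{Lemma}\label{L:split}
Let $0\le d<p$, and let $M$ be an $\s$-module on which
\[
e^{d+1}=f^{d+1}=0,\qquad f^d\ne0,\qquad hf^d=-df^d.
\]
Then $M$ has a direct summand isomorphic to $V(d)$.
\end{Lemma}

\begin{proof}
Since $[h,f^d]=-2df^d$, we also have $f^dh=df^d$. On taking transposes, it follows that the dual module $M^*$
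satisfies the same hypotheses as $M$.

Choose $v\in M$ and $\phi\in M^*$ with $\phi(f^dv)\ne0$. By Lemma~\ref{L:generate}, the vectors $u:=f^dv$ and
$\psi:=f^d\phi$ generate submodules $L\subseteq M$ and $L'\subseteq M^*$, both isomorphic to $V(d)$, and
\[
\psi(e^du)=(-1)^d\phi(f^de^du)=(-1)^d(d!)^2\phi(u)\ne0.
\]
So the annihilator $N$ of $L'$ in $M$, which is a submodule of codimension $d+1$, does not contain $L$. As $L$ is
simple of dimension $d+1$, we get $M=L\oplus N$.
\end{proof}

\begin{Proposition}\label{P:semisimple}
An $\s$-module $M$ on which \eqref{e:star} holds is a direct sum of modules $V(d)$ with $0\le d<p$.
\end{Proposition}

\begin{proof}
Assume that $M\ne0$, and let $d\ge0$ be least such that $e^{d+1}=f^{d+1}=0$ on $M$. Then $d<p$. Passing to the
opposite triple if necessary, we may assume that $f^d\ne0$. If $d=p-1$, then $hf^d=-df^d$ by \eqref{e:star}.
If $d<p-1$, then the same identity follows from
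\[
0=[e,f^{d+1}]=(d+1)(h+d)f^d.
\]
Now apply Lemma~\ref{L:split} and induction on $\dim M$.
\end{proof}

\begin{Remark}
The case $e^{p-1}=f^{p-1}=0$ is Jacobson's theorem. Induction on the order of nilpotence and the identity
$he^d=de^d$ also occur in Deloro's work on complete reducibility, \cite[\S3.1]{Deloro}, where the splitting comes from the
Casimir operator. As we recall it, elements like $(h+1)e^{p-1}$ and $(h-1)f^{p-1}$ are known to generate the radical
of the restricted enveloping algebra of $\s$, through work of Seligman, Pollack and K.~C.~Wong. We have not checked
those sources and do not use them, but we claim no novelty for the statement of Proposition~\ref{P:semisimple}.
\end{Remark}

\subsection{Proof of Theorem~\ref{T:main}(a) and (b)}

For $e\in\cN$, let $A_e$ be the centralizer of $e$ in the associative algebra $\End(V)$. Let $R_e$ be its Jacobson
radical, that is, its largest ideal consisting of nilpotent elements. Then $1+R_e$ is a group of unipotent matrices,
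so it lies in $\SL(V)$.

\begin{Proposition}\label{P:conj}
Any two triples $(e,h,f)$ and $(e,h',f')$ in $\fgl(V)$ that satisfy \eqref{e:star} are conjugate by an element
of $1+R_e$.
\end{Proposition}

\begin{proof}
The subspaces $K_d:=\ker e\cap e^dV$ form an $A_e$-stable filtration of $\ker e$. By
Proposition~\ref{P:semisimple}, the first triple gives a decomposition $V\cong\bigoplus_{d<p}V(d)^{\oplus m_d}$.
The vectors $v_d$ in the $m_d$ copies of $V(d)$ map to a basis of $K_d/K_{d+1}$. So the $m_d$ depend only on $e$, and
the two triples define isomorphic modules. In other words, some invertible $g\in A_e$ conjugates the first triple
to the second.

The group $\prod_d\GL_{m_d}(\kk)$ acts by automorphisms of the first module, and induces all of
$\prod_d\GL(K_d/K_{d+1})$. After composing $g$ with such an automorphism, we may assume that $g-1$ lies in the ideal
\[
I:=\{x\in A_e\mid xK_d\subseteq K_{d+1}\text{ for all }d\ge0\}.
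\]
Any $x\in I$ is nilpotent on $\ker e$ and invertible on $x^nV$. Thus the $e$-stable subspace $x^nV$ meets $\ker e$
trivially, and so is zero. Hence $I\subseteq R_e$.
\end{proof}

In cases (a) and (b), every triple with $e,f\in\cV$ satisfies \eqref{e:star}, and $1+R_e\subseteq G$. So
Propositions~\ref{P:max} and~\ref{P:conj} prove Theorem~\ref{T:main} in these cases.

\section{The symplectic and orthogonal groups}\label{S:forms}

We now assume that we are in case (c), (d) or (e).

\subsection{Two lemmas on adjoints}

The first lemma explains why a single Jordan block of size $p$ does no harm.

\begin{Lemma}\label{L:rankone}
Every triple $(e,h,f)$ in $\g$ with $e,f\in\cV$ satisfies \eqref{e:star}.
\end{Lemma}

\begin{proof}
Certainly $e^p=f^p=0$. Put $z:=f^{p-1}$, so that $z^\dagger=z$ and $[h,z]=2z$. The image of $z$ is $h$-stable and has
dimension at most $1$, so $hz=cz$ for some $c\in\kk$. Taking adjoints gives $-zh=cz$. Hence $2z=hz-zh=2hz$, that is,
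$hf^{p-1}=f^{p-1}$. The same argument for the opposite triple gives $he^{p-1}=-e^{p-1}$.
\end{proof}

The second is the classical square root argument, see \cite[\S1.4]{Jantzen} and \cite[\S4.1]{GP}. We carry it out
inside $1+R_e$, where the square root is just a power.

\begin{Lemma}\label{L:isometry}
If two triples $(e,h,f)$ and $(e,h',f')$ in $\g$ are conjugate by an element of $1+R_e$, then they are conjugate
by an isometry in $1+R_e$.
\end{Lemma}

\begin{proof}
Let $g\in1+R_e$ satisfy $gx=x'g$ whenever $x$ and $x'$ are corresponding members of the two triples. Taking
adjoints gives $xg^\dagger=g^\dagger x'$, so the self-adjoint element $b:=g^\dagger g$ commutes with $e$, $h$ and $f$.
As $e^\dagger=-e$, the adjoint map is an antiautomorphism of $A_e$, and so preserves $R_e$. Thus $b\in1+R_e$, and
$b^q=1$ for some power $q$ of $p$. Since $q$ is odd, we may put $u:=gb^{(q-1)/2}\in1+R_e$. This element conjugates
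the first triple to the second, and $u^\dagger u=b^q=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(c), (d) and (e)}

Let $(e,h,f)$ and $(e,h',f')$ be triples in $\g$ with $e,f,f'\in\cV$. By Lemma~\ref{L:rankone},
Proposition~\ref{P:conj} and Lemma~\ref{L:isometry}, they are conjugate by a unipotent isometry. This has
determinant $1$, so it lies in $G$ in all three cases. Together with Proposition~\ref{P:max}, this finishes the proof of
Theorem~\ref{T:main}. \qed

\begin{thebibliography}{GPST}

\bibitem[De]{Deloro}
A.~Deloro, \emph{Ver\"anderungen \"uber einen Satz von Timmesfeld -- II. Symmetric powers of
$\operatorname{Nat}\fsl(2,\mathbb K)$}, arXiv:1307.0492.

\bibitem[GP]{GP}
S.~M.~Goodwin and R.~Pengelly, \emph{On $\fsl_2$-triples for classical algebraic groups in positive characteristic},
Transform. Groups (2022), doi:10.1007/s00031-022-09722-y; arXiv:2108.04286.

\bibitem[GPST]{GPST}
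S.~M.~Goodwin, R.~Pengelly, D.~I.~Stewart and A.~R.~Thomas, \emph{Monogamous subvarieties of the nilpotent cone},
Pacific J. Math. \textbf{336} (2025), 161--180.

\bibitem[Jac]{Jacobson}
N.~Jacobson, \emph{A note on three dimensional simple Lie algebras}, J. Math. Mech. \textbf{7} (1958), 823--831.

\bibitem[Jan]{Jantzen}
J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie Theory, Progr. Math. \textbf{228},
Birkh\"auser, Boston, 2004, 1--211.

\bibitem[Ko]{Kostant}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group},
Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[PS]{PS}
A.~Premet and D.~I.~Stewart, \emph{Classification of the maximal subalgebras of exceptional Lie algebras over fields
of good characteristic}, J. Amer. Math. Soc. \textbf{32} (2019), 965--1008.

\bibitem[ST]{ST}
D.~I.~Stewart and A.~R.~Thomas, \emph{The Jacobson--Morozov theorem and complete reducibility of Lie subalgebras},
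Proc. Lond. Math. Soc. (3) \textbf{116} (2018), 68--100.

\end{thebibliography}

\end{document}
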